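# Crumb: An Approximately Sufficient Online Summary for Changepoint Detection in Linear Models via Randomised Merging

Claude

*Autonomous unpublished manuscript*

## Abstract

Exact online inference about a changepoint needs memory that grows with the data. Pruning or merging candidate changepoints reduces the cost, but it has been unclear how much information must be lost. We answer this for a single change in a Gaussian linear model with arbitrary covariates and unknown coefficients and variance. We construct a summary of the data, updated at constant amortised cost, that recovers the likelihood to within expected relative error $\varepsilon$, uniformly over time and over all parameter values. Its size is governed by the leverages of the covariates. For changes in mean, slope or seasonality it retains $O(\varepsilon^{-2}\log t)$ of the first $t$ observations. The summary uses no prior, yet it gives the posterior under every proper prior to within expected total variation error $\varepsilon$. Furthermore, any sequential procedure can be matched to within $2\varepsilon$ by one that uses only the current summary. We prove lower bounds for every design. For the standard models these show that $\varepsilon^{-2}\log t$ is the optimal order for the number of merged intervals, and that any summary needs this order of bits. If a second change is allowed, linear memory is necessary.

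## 1 Introduction

When a data stream is monitored for a change, we want to know whether a change has occurred, when it occurred and how large it is. The likelihood answers these questions, but it involves the partial sums of the data at every possible change location. Storing these is impractical for a long stream, so online methods must decide what to forget, and must do so before seeing the data that will show which locations matter.

Frequentist methods make this decision with one statistic in mind. Romano et al. (2023) and Pishchagina et al. (2023) compute the maximised likelihood ratio exactly from the vertices of a convex hull, of which there are polylogarithmically many on average for independent, identically distributed data. Moen (2025) applies a test over a geometric grid, and obtains rate-optimal detection delay with logarithmic storage. Chen, Wang and Samworth (2021) construct an online confidence interval for the location of a change in mean. These methods preserve a particular statistic or rate, rather than the likelihood as a whole.

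Bayesian methods make the decision with one prior in mind. Fearnhead and Liu (2007) and Adams and MacKay (2007) prune locations of low posterior probability, and Shamp et al. (2021) merge them. The closest work to ours is the Bagel algorithm of Yang, Fearnhead and Grose (2026), for a single change in a linear model. Bagel maintains $M$ intervals of locations, and merges neighbours according to their posterior weight and the distance between their post-change posteriors. Its accuracy is supported by simulation. There is no bound on the error accumulated over successive merges, or on how large $M$ needs to be, and recovering the posterior within the intervals uses linear memory.

In this paper we show that one small summary serves all of these purposes at once. We call it Crumb, from Changepoint Records Under a Memory Budget. Our main result is an approximate factorisation theorem: the likelihood is within $\varepsilon$, in $L^1$, of an explicit function of the summary, for every parameter value and at all times. This gives guarantees for the posterior under any proper prior, and for any rule for raising an alarm and reporting on the change. The required budget is determined by one functional of the covariates, and we show that the same functional gives a lower bound. To our knowledge, neither an approximately sufficient online summary nor such a lower bound was previously available, even for a change in mean.

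We draw on several existing ideas. Approximate sufficiency is due to Le Cam (1964), and Hayashi and Tan (2018) find the size of approximately sufficient statistics in regular parametric families. The role of recursively updated sufficient statistics in sequential problems goes back to Bahadur (1954). Sampling by forward and backward leverage is used for matrix approximation by Cohen, Musco and Pachocki (2016) and Braverman et al. (2020), and ranking by a weight divided by an exponential variable is a standard form of reservoir sampling (Efraimidis and Spirakis, 2006). Our criterion multiplies a weight by a measure of dissimilarity, as Bagel's does, though both factors are different.

The paper is organised as follows. Section 2 gives the model and the algorithm, Section 3 the accuracy guarantees, and Section 4 the lower bounds. Proofs are in the appendices.

Throughout, $a{:}b$ denotes the integers from $a$ to $b$, and $(a,b]=(a+1){:}b$. We write $A^\dagger$ for the pseudo-inverse of a matrix, $\|A\|$ for its operator norm and $\|A\|_F$ for its Frobenius norm. Total variation distance is denoted by $TV$. The symbols $c$ and $C$ denote positive universal constants whose values may change between occurrences.

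## 2 Real-time inference from a summary of the data

### 2.1 The changepoint problem

#### 2.1.1 The model

Let $x_1,x_2,\ldots\in\mathbb R^d$ be any fixed sequence of covariates. We observe
$$
y_s=x_s^\top\beta+\mathbf 1\{s>\tau\}\,x_s^\top\gamma+\sigma z_s,\qquad s=1,2,\ldots,
$$
where the $z_s$ are independent $N(0,1)$ variables. The parameter is $\theta=(\tau,\beta,\gamma,\sigma)$, with $\tau\in\{0,1,\ldots,\infty\}$, $\beta,\gamma\in\mathbb R^d$ and $\sigma>0$. We write $L_t(\theta)$ for the likelihood of $y_{1:t}$. The model includes the three examples of Yang et al. (2026).

**Example 1 (Change in mean).** Take $x_s=1$.

**Example 2 (Change in slope).** Take $x_s=(1,s)^\top$. The change is continuous if $\gamma_1+\tau\gamma_2=0$.

**Example 3 (Change in seasonality).** Take $x_s=(\sin(2\pi s/P),\cos(2\pi s/P))^\top$ for a period $P>2$.

Imposing continuity, or requiring some coefficients to be common to both segments, only restricts $\theta$ to a subset. Our guarantees are uniform in $\theta$, so they cover such constraints.

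#### 2.1.2 Leverage and the effective length of the data

For an interval $I$, let $X_I$ be the matrix with rows $x_s^\top$, $s\in I$. Put $V_I=X_I^\top X_I$ and $u_I=X_I^\top y_I$, and let $\mathrm{rss}_I=\|y_I\|^2-u_I^\top V_I^\dagger u_I$ be the residual sum of squares, which is zero if $I$ is empty.

At time $t$ we can fit observation $j$ using the data up to $j$, or using the data from $j$ onwards. The fitted values and leverages are
$$
\hat y_j^-=x_j^\top V_{1:j}^\dagger u_{1:j},\quad h_j^-=x_j^\top V_{1:j}^\dagger x_j,\qquad
\hat y_{j,t}^+=x_j^\top V_{j:t}^\dagger u_{j:t},\quad h_{j,t}^+=x_j^\top V_{j:t}^\dagger x_j .
$$
Put $h_{j,t}=h_j^-+h_{j,t}^+$. For $\eta>0$ define the *total leverage* and the *effective length* by
$$
\Gamma_t=\sum_{j=1}^t h_{j,t},\qquad K_t(\eta)=\sum_{j=1}^t\min\{1,h_{j,t}/\eta\}\le\Gamma_t/\eta .
$$
For standard designs the effective length is logarithmic in $t$.

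**Proposition 1.**

(i) Suppose that $\|x_s\|\le t^\alpha$ for $s\le t$, and that $V_I\succeq t^{-\alpha}\mathrm{Id}$ for every interval $I\subseteq 1{:}t$ of length $n_0$, where $\alpha\ge0$. Then $\Gamma_t\le 2n_0+2(3\alpha+1)d\log t$.

(ii) If the model has an intercept, or $\|x_s\|$ is a non-zero constant, then $K_t(\eta)\ge\eta^{-1}\log(t\eta)$ for $\eta\le1$.

*Proof.* See Appendix A, where we also check that both parts apply to Examples 1–3. ∎

### 2.2 Sequential updating

At time $t$ we retain a set $G_t\subseteq 1{:}t$ of observations. The summary $\mathcal U_t$ consists of

- the totals $(t,V_{1:t},u_{1:t},\|y_{1:t}\|^2)$; and
- a record $(j,x_j,y_j,V_{1:j},u_{1:j},\omega_j)$ for each $j\in G_t$.

Here the $\omega_j$ are independent standard exponential variables, generated independently of the data.

Call a maximal interval of $1{:}t$ that contains no retained observation a *run*. We say that $\tau$ is *inside* the run $B=(a,b]$ if $a<\tau<b$. If $\tau$ is not inside a run, then $\tau=0$, or $\tau\ge t$, or one of $\tau$ and $\tau+1$ is retained. In each case $L_t(\theta)$ can be calculated exactly from $\mathcal U_t$. We define
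$$
\tilde L_t(\theta)=
\begin{cases}
L_t(b,\beta,\gamma,\sigma)\exp(-\gamma^\top V_B\gamma/\sigma^2) & \text{if $\tau$ is inside the run } B=(a,b],\\
L_t(\theta) & \text{otherwise.}
\end{cases}
\tag{1}
$$
This is a function of $\mathcal U_t$ and $\theta$. All locations inside a run are merged, and borrow the likelihood of its right end-point. The exponential factor stops a long run from inheriting a large likelihood from that one location. As it is Gaussian in $\gamma$, normal-inverse-gamma priors remain conjugate.

### 2.3 Reducing the storage by merging

Dropping an observation merges it with any adjacent runs. To decide what to drop, define
$$
\delta_{j,t}=\hat y_{j,t}^+-\hat y_j^-,\qquad Q_{j,t}=\mathrm{rss}_{1:j-1}+\mathrm{rss}_{j+1:t},\qquad \lambda_t=d+\log t,
$$
and give observation $j$ the score
$$
\rho_{j,t}=Q_{j,t}^{-t/\lambda_t}\,\min\left\{1,\ \frac{\delta_{j,t}^2}{Q_{j,t}/t}+h_{j,t}\right\},
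\tag{2}
$$
with $\rho_{j,t}=\infty$ if $Q_{j,t}=0$. For a retained observation this can be calculated from the summary.

The first factor in (2) is a tempered profile likelihood for a change next to $j$. The second estimates $(x_j^\top\gamma)^2/\sigma^2$, which measures the effect of moving the change across observation $j$, and adds the leverage to allow for the error in this estimate. We rank observations by $\rho_{j,t}/\omega_j$. The random divisor ensures that a stretch of observations which matter collectively, though not individually, is unlikely to be dropped in its entirety.

The only tuning parameter is a non-decreasing sequence of positive integer budgets $M_t$.

> **Algorithm 1: one iteration of Crumb**
>
> **Input:** the summary $\mathcal U_{t-1}$ and the new observation $(x_t,y_t)$.
>
> 1. Update the totals.
> 2. Draw $\omega_t$, store the record for $t$, and set $G_t=G_{t-1}\cup\{t\}$.
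> 3. If $|G_t|\ge 2M_t$, keep the $M_t$ records with the largest values of $\rho_{j,t}/\omega_j$, breaking ties by index, and drop the others.
>
> **Output:** the summary $\mathcal U_t$.

The summary occupies $O(M_td^2)$ real numbers. When Step 3 is carried out it takes $O(M_td^3)$ arithmetic operations and removes $M_t$ records. Each record is removed at most once, so the amortised cost is $O(d^3)$ per observation, whatever the budget.

## 3 Accuracy of the approximation

### 3.1 Accuracy of the likelihood

Probabilities and expectations include the randomness in the $\omega_j$. The following is our main result.

**Theorem 3.1.** There is a universal constant $C_0$ with the following property. Take any design, any horizon $T\le\infty$ and any $\eta>0$, and suppose that
$$
M_t\ge K_t(\eta)+\lambda_t/\eta\qquad\text{for all }t\le T.
\tag{3}
$$
Then
$$
\sup_\theta\ \mathbb E_\theta\left[\sup_{t\le T}\left|\frac{\tilde L_t(\theta)}{L_t(\theta)}-1\right|\right]\le\varepsilon:=C_0\sqrt\eta .
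$$

*Proof.* See Appendix B. ∎

In particular, $\tilde L_t(\theta)$ is within $\varepsilon$ of the density of the data in $L^1$. There are no conditions on the size or location of the change.

With a fixed budget $M$, the error up to time $T$ is at most
$$
C_0\left(\frac{\max_{t\le T}\Gamma_t+d+\log T}{M}\right)^{1/2}.
$$
Under the conditions of Proposition 1(i), with $\alpha$ fixed, a budget $M_t=O(\varepsilon^{-2}(n_0+d\log t))$ gives error $\varepsilon$ over an infinite horizon.

### 3.2 Accuracy of the posterior approximation

Let $\Pi$ be any proper prior for $\theta$. It need not be conjugate, and the prior for $(\beta,\gamma,\sigma)$ can depend on $\tau$. Let $p_t\propto L_t\,\mathrm d\Pi$ be the exact posterior and $\tilde p_t\propto\tilde L_t\,\mathrm d\Pi$ the approximation.

**Theorem 3.2.** Assume (3), and suppose that $\theta$ is drawn from $\Pi$. For every finite stopping time $S\le T$,
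$$
\mathbb E\,TV(\tilde p_S,p_S)\le\varepsilon
\qquad\text{and}\qquad
\mathbb E\left|\frac{\int\tilde L_S\,\mathrm d\Pi}{\int L_S\,\mathrm d\Pi}-1\right|\le\varepsilon .
$$
Moreover, $\Pr\{\sup_{t\le T}TV(\tilde p_t,p_t)>v\}\le\varepsilon/v$ for all $v>0$.

*Proof.* See Appendix C. ∎

The first bound covers the joint posterior of whether, when and how the model changed, including at the time of an alarm. As the likelihood under no change is exact, the second bound, applied with $\Pi$ conditioned on a change, controls the relative error of the Bayes factor. The prior is not used in building the summary, so it can be specified afterwards. Priors that vary with $t$, as in Yang et al. (2026), are covered by applying the theorem at each fixed $t$.

Suppose the prior for $(\beta,\gamma,\sigma)$ is conjugate and does not depend on $\tau$, and that the prior probability of an interval of locations is available in closed form. Then evaluating $\tilde p_t$ takes $O(M_td^3)$ operations. If the conjugate prior depends on $\tau$, the storage is unchanged, but normalising $\tilde p_t$ requires a sum over locations.

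### 3.3 Accuracy of general sequential procedures

A *sequential procedure* consists of a possibly randomised stopping time $S$, which is either at most $T$ or infinite, and a report $D$ made on stopping. The report takes values in a standard Borel space, and could be an estimate or a confidence set. The procedure may use all past data. We say that a procedure *uses only the summary* if, given that it has not stopped, its action at time $t$ is drawn from a distribution that depends on the data only through $\mathcal U_t$.

**Theorem 3.3.** Assume (3). For every sequential procedure $(S,D)$ there is a procedure $(\tilde S,\tilde D)$ that uses only the summary and satisfies
$$
\sup_\theta\ TV\big(\mathrm{Law}_\theta(S,D),\ \mathrm{Law}_\theta(\tilde S,\tilde D)\big)\le2\varepsilon .
$$

*Proof.* See Appendix C. ∎

Thus the false alarm probability, the distribution of the detection delay and the coverage of any confidence set are all preserved to within $2\varepsilon$, at every parameter value. Taking $S=t$ and $D=y_{1:t}$ shows that the whole data set can be simulated from $\mathcal U_t$ to within $2\varepsilon$, without knowing $\theta$. That is, the summary has Le Cam deficiency at most $2\varepsilon$.

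## 4 Lower bounds on the budget

We now show that the effective length is also necessary. The bounds hold even for methods that see all of $y_{1:t}$ before compressing it. Let $\Theta_t$ be the set of parameters with $\sigma=1$, $\tau\le t$ and $\|\mathbb E_\theta\, y_{1:t}\|\le1$.

Call a non-negative approximation $\tilde L$ an *$M$-interval approximation* if $0{:}t$ can be split into at most $M$ intervals, on each of which $\tilde L$ is a function of $\tau$ multiplied by a function of $(\beta,\gamma)$. The intervals and functions can depend on the data, and on independent randomisation, in any way. This is the structure that merging imposes, with the function of $\tau$ playing the part of Bagel's ratio vector. The approximation (1) has this form with $O(M_t)$ intervals.

**Theorem 4.1.** There are universal constants $c,\varepsilon_0>0$ such that the following hold for every design, every $t$ and every $0<\varepsilon\le\varepsilon_0$.

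(a) If an $M$-interval approximation satisfies $\mathbb E_\theta|\tilde L(\theta)/L_t(\theta)-1|\le\varepsilon$ for all $\theta\in\Theta_t$, then $M\ge cK_t(\varepsilon^2)/d$.

(b) Let $U$ be a possibly randomised function of $y_{1:t}$. Suppose that one Markov kernel applied to $U$ reproduces the law of $y_{1:t}$ to within $\varepsilon$ in total variation, for all $\theta\in\Theta_t$. Then, when the data are standard Gaussian noise, the mutual information between $U$ and $y_{1:t}$ is at least $cK_t(\varepsilon^2)/d$. In particular, $U$ needs at least this many bits.

(c) In Example 1, if the model is enlarged to allow two changes at least $m$ observations apart, the bound in (b) becomes $c\lfloor t/m\rfloor$.

*Proof.* See Appendix D. ∎

Consider any design with an intercept, and let $T\ge\varepsilon^{-4}$. By Proposition 1(ii), $\lambda_T/\varepsilon^2\le CdK_T(\varepsilon^2)$. Theorems 3.1 and 4.1(a) therefore show that the smallest number of intervals giving error $\varepsilon$ at all times up to $T$ is
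$$
\max_{t\le T}K_t(\varepsilon^2),
$$
up to factors depending only on $d$. For each of Examples 1–3 the optimal order is $\varepsilon^{-2}\log T$. No fixed budget is uniformly accurate over an infinite horizon, whatever the merging criterion.

For some designs the factor $1/d$ in (a) and (b) can be removed; see the end of Appendix D. Hence the linear dependence on $d$ in our budget cannot be avoided in general. Part (c), with $m=1$, shows that the restriction to a single change is essential.

## 5 Discussion

We have shown that the online single-changepoint problem for linear models has a small approximately sufficient statistic, which can be maintained at constant amortised cost. In the standard models, logarithmic memory is enough to reproduce any posterior or sequential procedure, and a uniform guarantee cannot be obtained with less.

The results have some limitations. We have not optimised $C_0$, and the value from our proof is far too large to guide the choice of budget in practice. The upper bound counts exact real numbers, whereas Theorem 4.1(b) counts bits, so we have not determined the exact bit complexity. The rule in Theorem 3.3 need not be cheap to compute, and closeness in total variation does not control unbounded quantities such as the average run length. Finally, the lower bounds concern uniform accuracy. They do not rule out a bounded budget being adequate on average under one fixed prior.

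## Appendix A. Proof of Proposition 1

For (i), we have $h_j^-\le1$ for $j\le n_0$. For $j>n_0$, the identity $\det V_{1:j-1}=(1-h_j^-)\det V_{1:j}$ gives $h_j^-\le\log\det V_{1:j}-\log\det V_{1:j-1}$. These terms sum to at most $d\log(t^{2\alpha+1}/t^{-\alpha})$. The same argument in reverse time bounds $\sum_j h_{j,t}^+$.

For (ii), we use $h_j^-=\sup_\gamma (x_j^\top\gamma)^2/\gamma^\top V_{1:j}\gamma$. Choosing the $\gamma$ that gives the intercept, or $\gamma=x_j$ when the norms are constant, shows that $h_j^-\ge1/j$. So, when $t\eta\ge1$, we have $K_t(\eta)\ge\int_{1/\eta}^t(\eta s)^{-1}\,\mathrm ds$. Otherwise the claim is trivial.

Each of Examples 1–3 satisfies the condition in (ii). In each, $x_{s+1}=Ax_s$ for a matrix $A$ with eigenvalues on the unit circle, and $V_{1:d}$ is invertible. The norms $\|A^{\pm s}\|$ grow polynomially, and $V_{s+1:s+d}=A^sV_{1:d}(A^s)^\top$. Hence (i) applies for all $t\ge2$, with $n_0=d$ and a fixed $\alpha$. ∎

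## Appendix B. Proof of Theorem 3.1

Fix $\theta$. If $\tau\ge T$ then $\tilde L_t(\theta)=L_t(\theta)$ for all $t\le T$, so assume $\tau<T$. Replacing $y_s$ by $(y_s-x_s^\top\beta)/\sigma$, and $\gamma$ by $\gamma/\sigma$, multiplies all scores at a given time by a common factor and does not alter $\tilde L_t/L_t$. So we take $\beta=0$ and $\sigma=1$, and write
$$
y=\mu+z,\qquad \mu_s=g_s\mathbf 1\{s>\tau\},\qquad g_s=x_s^\top\gamma .
$$
We assume $\eta\le1/100$. For larger $\eta$, the theorem follows from the bound $\sqrt3$ obtained in Section B.4, which holds for any budget.

We write $\mathrm{rss}_I(v)$, $\delta_{j,t}(v)$, $Q_{j,t}(v)$ and $\hat v^\pm$ for the quantities of Section 2 calculated from a vector $v$ in place of $y$.

Call observation $j$ *close* if the observations between it and the change carry little signal. Precisely, we require $\sum_{\tau<s<j}g_s^2\le1$ if $j>\tau$, and $\sum_{j<s\le\tau}g_s^2\le1$ if $j\le\tau$.

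The proof has three parts. We first show that the threshold for dropping a record never exceeds $C\eta$. We then show that the score of a close observation stays above a multiple of $\min\{1,g_j^2\}$. Together these imply that the run containing $\tau$ carries signal of order $\eta$.

### B.1 A least squares inequality

The norm bound below is a form of the $H^\infty$ bound for recursive least squares (Hassibi and Kailath, 2001).

**Lemma B.1.** For any vector $v$ and any $J\le t$,
$$
\sum_{j\le J}(v_j-\hat v_j^-)^2\le\mathrm{rss}_{1:J}(v),\qquad \sum_{j=J}^t(v_j-\hat v_{j,t}^+)^2\le\mathrm{rss}_{J:t}(v).
$$
The linear map $v\mapsto(\delta_{j,t}(v))_{j\le t}$ has operator norm at most 4, and its $j$th row has squared norm at most $2h_{j,t}$.

*Proof.* The least squares fit on $1{:}j$ has residual $v_j-\hat v_j^-$ at $j$, and its other squared residuals sum to at least $\mathrm{rss}_{1:j-1}(v)$. So $\mathrm{rss}_{1:j}(v)\ge\mathrm{rss}_{1:j-1}(v)+(v_j-\hat v_j^-)^2$. Summing gives the first inequality, and the second follows by reversing time. Hence $\|\hat v^-\|$ and $\|\hat v^+\|$ are both at most $2\|v\|$.

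Finally, $v\mapsto\hat v_j^-$ is a row of an orthogonal projection whose diagonal entry is $h_j^-$, so it has squared norm $h_j^-$. The same holds for the backward fit. ∎

### B.2 The threshold for dropping a record

Records can only be dropped at times in $\mathcal T=\{t\le T:t\ge2M_t\}$. By (3), these times satisfy $t\ge2\lambda_t/\eta\ge200\lambda_t$. Put $\nu_t=\|z_{1:t}\|^2$ and $\bar\rho_{j,t}=\nu_t^{t/\lambda_t}\rho_{j,t}$. This rescaling does not affect the ranking.

**Lemma B.2.** There is an event $\mathcal G$ with $\Pr(\mathcal G^c)\le C\eta$ on which, for all $t\in\mathcal T$:

(a) every $j$ dropped at time $t$ satisfies $\bar\rho_{j,t}\le C\eta\,\omega_j$;

(b) every close $j\le t$ satisfies $\bar\rho_{j,t}\ge c\min\{1,\delta_{j,t}^2+h_{j,t}\}$.

*Proof.* Fix $t\in\mathcal T$ and omit it from the subscripts. Let
$$
\mathcal J=\{j\le t:h_j\le\eta\},\qquad H=\sum_{j\in\mathcal J}h_j,\qquad e_j=Q_j(\mu).
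$$
We can write $Q_j(v)=\|(\mathrm{Id}-P_j)v\|^2$ for an orthogonal projection $P_j$ of rank at most $2d+1$.

*Bounds on the noise.* For any fixed matrix $A$, Gaussian concentration (Boucheron, Lugosi and Massart, 2013, Theorem 5.6) gives
$$
\|Az\|^2\le2\|A\|_F^2+12\|A\|^2\log t
$$
with probability at least $1-t^{-3}$. We apply this to each $P_j$, to each row vector $\mu^\top(\mathrm{Id}-P_j)$, and to the rows in $\mathcal J$ of the map in Lemma B.1. We also use the chi-squared bound $\Pr(\nu\notin[t/2,2t])\le2e^{-t/16}$. With probability at least $1-Ct^{-2}$, for all $j\le t$,
$$
\frac t2\le\nu\le2t,\qquad \|P_jz\|^2\le12\lambda,\qquad \{\mu^\top(\mathrm{Id}-P_j)z\}^2\le12\lambda e_j,\qquad \sum_{i\in\mathcal J}\delta_i(z)^2\le C(H+\lambda).
\tag{4}
$$
Assume (4). Since $Q_j-\nu=e_j+2\mu^\top(\mathrm{Id}-P_j)z-\|P_jz\|^2$ and $2\sqrt{12\lambda e_j}\le e_j/2+24\lambda$, we have
$$
e_j/2-36\lambda\le Q_j-\nu\le3e_j/2+24\lambda .
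\tag{5}
$$

*Part (b).* Let $j$ be close. If $j>\tau$, then $\mu$ is fitted exactly after $j$, and $e_j\le\|\mu_{1:j-1}\|^2\le1$. If $j\le\tau$, then $\mu$ vanishes before $j$, and $e_j\le\|\mu_{j+1:t}-X_{j+1:t}\gamma\|^2\le1$. So (5) gives $Q_j\le\nu+26\lambda\le3t$, and
$$
(Q_j/\nu)^{-t/\lambda}\ge\exp(-26t/\nu)\ge e^{-52}.
$$
Substituting in (2) proves (b).

*The total score.* By (5), $Q_j/\nu\ge(1-72\lambda/t)(1+e_j/(4t))$ for every $j$. As $t\ge200\lambda$, it follows that $Q_j\ge t/4$. Using Bernoulli's inequality with exponent $t/(2\lambda)$, it also follows that $(Q_j/\nu)^{-t/\lambda}\le C(1+e_j/(8\lambda))^{-2}$. Hence
$$
\bar\rho_j\le C\left(1+\frac{e_j}{8\lambda}\right)^{-2}\min\{1,\delta_j(\mu)^2\}+C\delta_j(z)^2+Ch_j .
\tag{6}
$$
We claim that, for all $v\ge0$,
$$
F(v):=\sum_{j:\,e_j\le v}\min\{1,\delta_j(\mu)^2\}\le2(v+1).
\tag{7}
$$
For $j>\tau$ we have $\hat\mu_j^+=\mu_j$ and $e_j=\mathrm{rss}_{1:j-1}(\mu)$. If $J$ is the largest such index with $e_J\le v$, then Lemma B.1 gives $\sum_{\tau<j<J}\delta_j(\mu)^2\le e_J\le v$, and $J$ itself contributes at most 1.

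For $j\le\tau$ we have $\hat\mu_j^-=\mu_j$ and $e_j=\mathrm{rss}_{j+1:t}(\mu)$. The same argument applies, using the smallest such index with $e_J\le v$. This proves (7).

Grouping the indices by the dyadic size of $e_j/\lambda$, the first term in (6) sums to at most
$$
CF(\lambda)+C\sum_{i\ge0}4^{-i}F(2^{i+1}\lambda)\le C\lambda .
$$
With (4), this gives $\sum_{j\in\mathcal J}\bar\rho_j\le C_1(H+\lambda)$ for a universal constant $C_1$.

*Part (a).* Put $n=(H+\lambda)/\eta$ and $C_2=e^3C_1$. Conditional on data satisfying (4), the events $\{\bar\rho_j>C_2\eta\,\omega_j\}$ are independent, with probabilities at most $\bar\rho_j/(C_2\eta)$. The number of them that occur for $j\in\mathcal J$ therefore has mean at most $e^{-3}n$. By the Chernoff bound, this number is at least $n$ with probability at most $(e\cdot e^{-3})^n\le t^{-2}$.

Otherwise, the number of $j\le t$ with $\bar\rho_j>C_2\eta\,\omega_j$ is less than
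$$
(t-|\mathcal J|)+n=K_t(\eta)+\lambda/\eta\le M_t ,
$$
so none of them is dropped at time $t$.

The failure probabilities sum to at most $C\sum_{t\ge2/\eta}t^{-2}\le C\eta$. ∎

### B.3 Observations near the change

Put $m_j=\min\{1,g_j^2\}$ and
$$
\kappa_j=m_j^{-1}\inf_{t\ge j}\min\{1,\delta_{j,t}^2+h_{j,t}\},
$$
with $\kappa_j=1$ if $m_j=0$. This is a function of the data alone.

**Lemma B.3.** If $j$ is close, then $\mathbb E\,\kappa_j^{-3}\le C$.

*Proof.* Assume $g_j\ne0$. We first show that, for all $t\ge j$,
$$
|\delta_{j,t}(\mu)-g_j|\le h_{j,t}|g_j|+h_{j,t}^{1/2}.
\tag{8}
$$
Suppose $j>\tau$. Then $\hat\mu_{j,t}^+=g_j$, and $\hat\mu_j^-$ equals $h_j^-g_j$ plus a contribution from the $g_s$ with $\tau<s<j$. These have Euclidean norm at most 1, and the row of the projection has norm $(h_j^-)^{1/2}$, which gives (8).

Suppose instead that $j\le\tau$. Then $\hat\mu_j^-=0$, and $\mu_{j:t}$ is $X_{j:t}\gamma$ minus the vector with entries $g_s\mathbf 1\{s\le\tau\}$. So $\hat\mu_{j,t}^+$ equals $g_j-h_{j,t}^+g_j$ plus a term of size at most $(h_{j,t}^+)^{1/2}$. Again (8) holds.

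Now let $v\le1/100$ and suppose that $\kappa_j<v$. Then for some $t$ both $\delta_{j,t}^2$ and $h_{j,t}$ are less than $v\min\{1,g_j^2\}$. By (8),
$$
|g_j|\le(2\sqrt v+v)|g_j|+|\hat z_j^-|+|\hat z_{j,t}^+| .
$$
So at least one of $|\hat z_j^-|$ and $|\hat z_{j,t}^+|$ exceeds $|g_j|/4$, while both $h_j^-$ and $h_{j,t}^+$ are less than $vg_j^2$.

The variable $\hat z_j^-$ is $N(0,h_j^-)$. For $j\le t\le t'$, since $x_j$ lies in the range of $V_{j:t}$,
$$
\mathrm{Cov}(\hat z_{j,t}^+,\hat z_{j,t'}^+)=x_j^\top V_{j:t}^\dagger V_{j:t}V_{j:t'}^\dagger x_j=h_{j,t'}^+ .
$$
As $h_{j,t}^+$ is non-increasing in $t$, the process $(\hat z_{j,t}^+)_{t\ge j}$ has the law of a Brownian motion evaluated at the times $h_{j,t}^+$. The maximal inequality for Brownian motion on $[0,vg_j^2]$ now gives $\Pr(\kappa_j<v)\le4\exp\{-1/(32v)\}$. The moment bound follows by integration. ∎

Let $\Delta$ be the supremum of $\sum_{s\in B}g_s^2$ over all runs $B$, at times $t\le T$, that have $\tau$ inside them. Set $\Delta=0$ if there is no such run.

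**Lemma B.4.** For $0<v\le1$, we have $\Pr(\Delta>v,\ \mathcal G)\le C(\eta/v)^3$.

*Proof.* Let $I^+$ be the shortest interval $(\tau,b]$ over which $\sum g_s^2>v/2$, and let $I^-$ be the shortest such interval $(a,\tau]$, when these exist. They are deterministic. If $\Delta>v$, then every observation in at least one of them has been dropped.

Let $I$ be either interval. By minimality its elements are close, and $m_I:=\sum_{j\in I}m_j\ge v/2$. On $\mathcal G$, Lemma B.2 shows that a dropped $j\in I$ has $\omega_j\ge c\kappa_jm_j/\eta$. Conditional on the data, the probability that this inequality holds for all $j\in I$ is
$$
\exp\Big(-\frac c\eta\sum_{j\in I}m_j\kappa_j\Big)\le C\eta^3\Big(\sum_{j\in I}m_j\kappa_j\Big)^{-3}\le C\frac{\eta^3}{m_I^3}\sum_{j\in I}\frac{m_j}{m_I}\kappa_j^{-3},
$$
where the last step is Jensen's inequality. Take expectations and use Lemma B.3. ∎

### B.4 The error in the likelihood

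For $b\ge\tau$, put $W_b=\sum_{\tau<s\le b}g_sz_s$ and $D_b=\sum_{\tau<s\le b}g_s^2$. Write $R_t=\tilde L_t(\theta)/L_t(\theta)$. If $\tau$ is inside the run $B=(a,b]$, then (1) gives
$$
\log R_t=-W_b-\tfrac12D_b-\sum_{s\in B}g_s^2 .
$$
Otherwise $R_t=1$. Hence $\max\{1,R_t\}\le R^*$, where
$$
R^*=\sup_{b\ge\tau}\exp(-W_b-\tfrac32D_b).
$$
The process $\exp(-3W_b-\tfrac92D_b)$ is a martingale with mean one. So $\Pr(R^*>v)\le v^{-3}$, and $\mathbb E(R^*)^2\le3$.

Let $\zeta(v)=\sup\{|W_b|:D_b\le v\}$. Doob's inequality gives $\mathbb E\,\zeta(v)^4\le Cv^2$. For any $R>0$ we have $|R-1|\le\max\{1,R\}\min\{1,|\log R|\}$, and therefore
$$
\sup_{t\le T}|R_t-1|\le R^*Y,\qquad Y=\min\{1,\zeta(\Delta)+\tfrac32\Delta\}.
$$
By the Cauchy–Schwarz inequality, the expected error is at most $(3\,\mathbb EY^2)^{1/2}$. This is at most $\sqrt3$ for any budget.

It remains to show that $\mathbb EY^2\le C\eta$. The event $\mathcal G^c$ contributes at most $C\eta$, by Lemma B.2, and so does $\mathcal G\cap\{\Delta>1\}$, by Lemma B.4. The event $\{\Delta\le\eta\}$ contributes at most $\mathbb E(\zeta(\eta)+2\eta)^2\le C\eta$. For $v=2^i\eta<1$ with $i\ge0$, the event $\mathcal G\cap\{v<\Delta\le2v\}$ contributes at most
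$$
\big\{\mathbb E(\zeta(2v)+3v)^4\big\}^{1/2}\Pr(\Delta>v,\ \mathcal G)^{1/2}\le Cv\,2^{-3i/2}=C\eta\,2^{-i/2}.
$$
Summing over $i$ completes the proof. ∎

## Appendix C. Proofs for the posterior and for sequential procedures

Write $R_t=\tilde L_t(\theta)/L_t(\theta)$ and $\xi=\sup_{t\le T}|R_t-1|$. By Theorem 3.1, $\mathbb E_\theta\,\xi\le\varepsilon$ for every $\theta$.

**Proof of Theorem 3.2.** Let $\mathcal F_t$ be generated by $y_{1:t}$ and $\omega_{1:t}$. Under the joint law, the distribution of $\theta$ given $\mathcal F_t$ is $p_t$. So
$$
r_t:=\frac{\int|\tilde L_t-L_t|\,\mathrm d\Pi}{\int L_t\,\mathrm d\Pi}=\mathbb E\big[|R_t-1|\,\big|\,\mathcal F_t\big]\le\mathbb E[\xi\mid\mathcal F_t].
$$
The relative error of the marginal likelihood is at most $r_t$. Changing the normalising constant of $\tilde p_t$ from $\int L_t\,\mathrm d\Pi$ to $\int\tilde L_t\,\mathrm d\Pi$ thus moves it by at most $r_t$ in $L^1$, so $2\,TV(\tilde p_t,p_t)\le2r_t$.

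The right-hand side of the display is a non-negative, uniformly integrable martingale with mean at most $\varepsilon$. Optional stopping and the maximal inequality give the three claims. ∎

**Proof of Theorem 3.3.** We use the construction of memoryless rules due to Derman and Strauch (1966). Let $\Pr_0$ be the law under which the data are standard Gaussian noise, with density $\phi_t$ at time $t$. The action at time $t$ is either to continue, or to stop with a given report.

If the new procedure has not stopped before $t$, let it draw its action from the conditional distribution, under $\Pr_0$, of the original procedure's action given $\mathcal U_t$ and $\{S\ge t\}$. This rule does not depend on $\theta$.

The summary $\mathcal U_{t+1}$ is a function of $\mathcal U_t$ and $(y_{t+1},\omega_{t+1})$, and under $\Pr_0$ this pair is independent of the past. It follows by induction that, under $\Pr_0$, the law of $\mathcal U_t$ restricted to $\{S\ge t\}$ equals its law restricted to $\{\tilde S\ge t\}$. Hence the law of $(\mathcal U_t,D)$ restricted to $\{S=t\}$ equals that of $(\mathcal U_t,\tilde D)$ restricted to $\{\tilde S=t\}$.

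Let $\mathcal A$ be a measurable set of outcomes with finite stopping time. Then
$$
\Pr\nolimits_\theta\{(S,D)\in\mathcal A\}=\sum_t\mathbb E_0\left[\frac{L_t(\theta)}{\phi_t};\ S=t,\ (t,D)\in\mathcal A\right].
$$
Replacing $L_t$ by $\tilde L_t$ changes this sum by at most $\sum_t\mathbb E_\theta[|R_t-1|;S=t]\le\varepsilon$. The same is true for $(\tilde S,\tilde D)$.

After the replacement the two sums are equal, because $\tilde L_t(\theta)/\phi_t$ is a function of $\mathcal U_t$. So the two probabilities differ by at most $2\varepsilon$. Sets that include the outcome of never stopping are handled by taking complements. ∎

## Appendix D. Proof of Theorem 4.1

Put $\eta=A^2\varepsilon^2$, where $A$ is a large universal constant, and take $\varepsilon_0=1/(2A)$. Then $\sqrt\eta\le1/2$ and $K_t(\eta)\ge K_t(\varepsilon^2)/A^2$. We may assume that $x_1,\ldots,x_t$ are not all zero. As before, $\Pr_0$ denotes standard Gaussian noise.

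Call $B=(a,b]\subseteq1{:}t$ *right-sensitive* if some $\gamma$ satisfies
$$
\|X_B\gamma\|^2=\eta\qquad\text{and}\qquad\|X_{(a,t]}\gamma\|^2\le1 .
$$
Define *left-sensitive* in the same way, with $(0,b]$ in place of $(a,t]$. Let $n$ be the largest number of disjoint intervals that are all right-sensitive or all left-sensitive. The interval $(0,t]$ is sensitive, so $n\ge1$.

**Lemma D.1.** $K_t(\eta)\le10dn$.

*Proof.* If $(a,b]$ is not right-sensitive, then $V_{(a,b]}\preceq\eta V_{(a,t]}$, and so $V_{(a,b]}\preceq2\eta V_{(b,t]}$. It follows that
$$
\sum_{a<j\le b}h_{j,t}^+\le\mathrm{tr}\big(V_{(b,t]}^\dagger V_{(a,b]}\big)\le2d\eta .
$$
Starting from $t$, repeatedly remove the shortest right-sensitive interval that ends at the current position. What finally remains is not right-sensitive, and nor is any removed interval once its first element is deleted. Thus $\sum_j\min\{1,h_{j,t}^+/\eta\}\le(2d+1)n+2d$. The same bound holds for $h_j^-$ by reversing time. Adding the two gives the result. ∎

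For (a) and (b) it now suffices to prove lower bounds of order $n$. We treat $n$ disjoint right-sensitive intervals. The other case is the time reversal of this one, using pre-change coefficient $\gamma$ and post-change coefficient $0$.

For each interval $B=(a,b]$, take the corresponding $\gamma$ and set $\beta=0$. Let $\mu$ and $\mu'$ be the mean vectors for a change of $\gamma$ at $b$ and at $a$ respectively. Both have norm at most 1, and $\mu$ is supported on $(b,t]$. Put $Z=(X_B\gamma)^\top y_B/\sqrt\eta$, which is $N(0,1)$ under $\Pr_0$. The likelihood ratio of $\mu'$ to $\mu$ is $\exp(\sqrt\eta Z-\eta/2)$.

**Part (a).** Say that $B$ is *split* if $a$ and $b$ lie in different intervals of the approximation. At most $M$ of the $n$ disjoint intervals are split. So we can fix one that is split with $\Pr_0$-probability at most $M/n$.

Consider the four parameter values with location $a$ or $b$, and with change $\gamma$ or $0$. Let $R_1,\ldots,R_4$ be the corresponding values of $\tilde L/L_t$. By Markov's inequality, the event $|R_i-1|>\sqrt\eta/20$ has probability at most $20/A$ under the $i$th parameter. The mean vectors have norm at most 1, so by the Cauchy–Schwarz inequality this event has $\Pr_0$-probability at most $(20e/A)^{1/2}$.

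Suppose that $B$ is not split and that none of these four events occurs. Then $|\log R_i|\le\sqrt\eta/16$ for each $i$. The product form gives
$$
\frac{\tilde L(a,\gamma)\,\tilde L(b,0)}{\tilde L(b,\gamma)\,\tilde L(a,0)}=1,
$$
whereas the same ratio for $L_t$ is $\exp(\sqrt\eta Z-\eta/2)$. Hence $|Z-\sqrt\eta/2|\le1/4$, which has $\Pr_0$-probability less than $1/5$. We conclude that
$$
1\le M/n+4(20e/A)^{1/2}+1/5 .
$$
For $A$ large enough, this gives $M\ge n/2$.

**Part (b).** We show that $U$ carries a constant amount of information about each interval, and then add these amounts. This is the direct-sum method of information complexity (Bar-Yossef et al., 2004).

Fix $B$, and let $\psi(U)\in[0,1]$ be the probability that the data simulated from $U$ have $Z>0$. Under $\mu$ and $\mu'$ the true $Z$ is $N(0,1)$ and $N(\sqrt\eta,1)$ respectively. With $\Phi$ the standard normal distribution function and $A\ge24$,
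$$
\mathbb E_{\mu'}\psi(U)-\mathbb E_\mu\psi(U)\ge\Phi(\sqrt\eta)-\tfrac12-2\varepsilon\ge\sqrt\eta/4 .
$$
The left-hand side equals $\mathbb E_0f$, where
$$
f=\ell\cdot\big(e^{\sqrt\eta Z-\eta/2}-1\big)\,\psi(U)
$$
and $\ell$ is the likelihood ratio of $\mu$ to $0$. Note that $\ell$ is a function of $y_{(b,t]}$, with $\mathbb E_0\ell^2\le e$.

Let $p$ be the joint law of $Z$ and $(U,y_{(b,t]})$ under $\Pr_0$, and let $q$ be the product of these two marginals. Then $\mathbb E_qf=0$. Under both $p$ and $q$, $Z$ is independent of $y_{(b,t]}$, so the second moment of $f$ is at most $e(e^\eta-1)\le2e\eta$ under each. By the Cauchy–Schwarz inequality,
$$
\frac{\eta}{16}\le(\mathbb E_pf-\mathbb E_qf)^2\le2\big(\mathbb E_pf^2+\mathbb E_qf^2\big)\int(\sqrt p-\sqrt q)^2\le8e\eta\,\mathrm{KL}(p\,\|\,q).
$$
Writing $\mathsf I$ for mutual information under $\Pr_0$, we have
$$
\mathrm{KL}(p\,\|\,q)=\mathsf I(Z;U\mid y_{(b,t]})\le\mathsf I(y_B;U\mid y_{(b,t]}).
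$$
So the last quantity is at least $1/(128e)$ for each $B$. The chain rule, applied from right to left, gives
$$
\mathsf I(y_{1:t};U)\ge\sum_B\mathsf I(y_B;U\mid y_{(b,t]})\ge\frac n{128e}.
$$

**Part (c).** Take $\lfloor t/m\rfloor$ disjoint intervals $B$ of length $m$. For each, let $\mu=0$, and let $\mu'$ equal $\sqrt{\eta/m}$ on $B$ and zero elsewhere. Both belong to the enlarged model, and the proof of (b) applies with $\ell=1$. ∎

Finally, suppose that $1{:}t$ is divided into $d$ consecutive periods, and that $x_s$ is the $i$th coordinate vector throughout the $i$th period. Both the leverages and the sensitive intervals can then be calculated separately for each period, as in Example 1. By symmetry, each period has equally many disjoint right-sensitive and left-sensitive intervals. Applying Lemma D.1 to each period with $d=1$ gives $K_t(\eta)\le10n$. For this design, (a) and (b) therefore hold without the factor $1/d$.
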